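\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Entropy of generic points via random orders]{A short proof of the entropy formula for generic points of amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a continuous action of a countably infinite amenable group $G$ on a compact metric space $X$, an ergodic measure $\mu$, and a tempered F{\o}lner sequence $\{F_n\}$. We give a short proof of Zheng and Chen's formula
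$$h^B_{top}(G_{\mu},\{F_n\})=h_{\mu}(X,G)$$
for the Bowen entropy of the set $G_\mu$ of generic points. An elementary integral inequality, obtained by ordering $G$ at random, replaces the Shannon--McMillan--Breiman theorem, the Brin--Katok formula and the variational principle for subsets. No growth condition on $|F_n|$ is used.
\end{abstract}

\maketitle

\section{Introduction}

Bowen \cite{B} attached an entropy to every subset of a dynamical system by a construction modelled on Hausdorff dimension. For a continuous map of a compact metric space he compared it with the classical entropies in three ways:
\begin{enumerate}
\item[(A).] On the whole space it recovers the topological entropy.
\item[(B).] On a set of full measure for an invariant measure, it is at least the entropy of that measure.
\item[(C).] On the set of generic points of an ergodic measure, it is exactly the entropy of that measure.
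\end{enumerate}
This note concerns (B) and (C) for amenable groups.

In what follows, $G$ is a countably infinite group with identity $e$, acting by homeomorphisms on a compact metric space $(X,d)$. We assume that $G$ is {\it amenable}, so that it has a {\it F{\o}lner sequence}: a sequence of non-empty finite sets $F_n\subset G$ with $|gF_n\vartriangle F_n|/|F_n|\to0$ for each $g\in G$. The sequence is {\it tempered} if
$$\sup_n\frac{1}{|F_n|}\Big|\bigcup_{k<n}F_k^{-1}F_n\Big|<\infty.$$
We write $M(X)$ for the space of Borel probability measures with the weak$^*$ topology, $M(X,G)$ for the invariant ones and $E(X,G)$ for the ergodic ones. The set of {\it generic points} of $\mu\in M(X,G)$ along $\{F_n\}$ is
$$G_\mu=\Big\{x\in X:\ \frac1{|F_n|}\sum_{g\in F_n}\delta_{gx}\to\mu\ \text{ in }M(X)\Big\}.$$
The Bowen entropy $h^B_{top}(\cdot,\{F_n\})$ and the measure-theoretic entropy $h_\mu(X,G)$ are recalled in Section 2.

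Zheng and Chen extended (A) in \cite{ZC1}, and (B) and (C) in \cite{ZC2}, to tempered F{\o}lner sequences satisfying $|F_n|/\log n\to\infty$. We reprove the two theorems of \cite{ZC2}. The growth condition plays no role in our argument, so we omit it from the statements.

\begin{theorem}\label{th-B}
Let $\{F_n\}$ be a tempered F{\o}lner sequence and $\mu\in M(X,G)$. Every set $Y\subset X$ with $\mu(Y)=1$ satisfies $h^B_{top}(Y,\{F_n\})\ge h_\mu(X,G)$.
\end{theorem}

\begin{theorem}\label{th-C}
Let $\{F_n\}$ be a tempered F{\o}lner sequence and $\mu\in E(X,G)$. Then
$$h^B_{top}(G_\mu,\{F_n\})=h_\mu(X,G),$$
where the value $+\infty$ is allowed.
\end{theorem}

The difficulty lies in the lower bound. In \cite{ZC2} it starts from the Shannon--McMillan--Breiman (SMB) theorem for amenable groups \cite{L,W}. A count of Hamming balls and the Borel--Cantelli lemma turn this into a Brin--Katok formula, and a variational principle for compact subsets finishes the proof. Theorem \ref{th-C} was later carried over to non-ergodic measures under a specification hypothesis by Zhang \cite{Z}, and to packing entropy by Dou, Zheng and Zhou \cite{DZZ}. Topological proofs have been found for (A), by Dou and Zhang \cite{DZ}, and for its relative version, by He and Zhang \cite{HZ}. For Theorems \ref{th-B} and \ref{th-C}, however, the earlier proofs known to us go through the SMB theorem.

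We show instead that for each $s<h_\mu(X,G)$ there are $\varepsilon>0$ and a function $f$ with $\int f\,d\mu>s$ such that
$$\int_{B_F(z,\varepsilon)}\exp\Big(\sum_{g\in F}f(gx)\Big)\,d\mu(x)\le1$$
for every Bowen ball $B_F(z,\varepsilon)$ (Theorem \ref{th-key}). This holds for all finite $F\subset G$ with no error term, so there are no names to count and no exceptional sets to sum over $n$. The lower bound follows on applying the ergodic theorem to $f$. Apart from textbook facts on Shannon entropy and conditional expectation, the only result we quote is Lindenstrauss's pointwise ergodic theorem. The earlier proof uses it too, and it is what guarantees that $G_\mu$ is non-empty.

Several ideas are borrowed. The random order and the entropy formula in Lemma \ref{lem-kieffer}(2) are due to Kieffer \cite{K}; we include the short proof, as in Alpeev, Meyerovitch and Ryu \cite[Section 3]{AMR}. The information function averaged over a random past also appears in Brice\~no \cite{Br}. Lemma \ref{lem-atom} adapts to random orders the likelihood ratio bound in Algoet and Cover's proof of the classical SMB theorem \cite{AC}. Discarding the visits of an orbit near the boundary of a partition goes back to Brin and Katok \cite{BK}. Our contribution is to combine these into Theorem \ref{th-key}. The upper bound is, as in \cite{ZC2}, the argument of Misiurewicz \cite{M} and of Pfister and Sullivan \cite{PS}; here it is read off from the same inequality that proves Kieffer's formula.

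\section{Preliminaries}

For a F{\o}lner sequence $\{F_n\}$ and a finite set $K\subset G$ we have
\begin{equation}\label{eq-folner}
b_n(K):=\frac{|\{g\in F_n: Kg\not\subset F_n\}|}{|F_n|}\le\sum_{k\in K}\frac{|kF_n\setminus F_n|}{|F_n|}\longrightarrow0.
\end{equation}
In particular $F_n$ eventually contains a translate of $K$. As $G$ is infinite, $|F_n|\to\infty$. For a function $f$ on $X$ and a finite set $F\subset G$, put $S_Ff(x)=\sum_{g\in F}f(gx)$.

\subsection{Bowen topological entropy}
The {\it Bowen balls} are the sets
$$B_F(z,\varepsilon)=\{x\in X: d(gx,gz)<\varepsilon\text{ for all }g\in F\}.$$
Given $\{F_n\}$, a set $Z\subset X$ and parameters $N\in\N$, $\varepsilon>0$, $s\ge0$, let
$$\cM(Z,N,\varepsilon,s)=\inf\Big\{\sum_i\exp(-s|F_{n_i}|):\ Z\subset\bigcup_iB_{F_{n_i}}(z_i,\varepsilon),\ z_i\in X,\ n_i\ge N\Big\},$$
the covers being finite or countable. This is an outer measure in $Z$. It is non-decreasing in $N$ and non-increasing in $\varepsilon$ and $s$. Set $\cM(Z,s)=\sup_{N,\varepsilon}\cM(Z,N,\varepsilon,s)$. The {\it Bowen topological entropy} of $Z$ is
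$$h^B_{top}(Z,\{F_n\})=\inf\{s\ge0:\cM(Z,s)=0\},$$
with $\inf\emptyset=+\infty$.

\subsection{Measure-theoretic entropy}
All partitions are finite and Borel. For a partition $\cP$, let $\cP(x)$ be the atom containing $x$, let $\diam\cP$ be the largest diameter of an atom, and let $\partial\cP$ be the union of the boundaries of the atoms. For $L\subset G$ put $\cP^L=\bigvee_{g\in L}g^{-1}\cP$. This is the trivial partition if $L$ is empty, and is read as a $\sigma$-algebra if $L$ is infinite. Note that $g^{-1}\cP^L=\cP^{Lg}$. For $\mu\in M(X,G)$,
$$h_\mu(G,\cP)=\lim_{n\to\infty}\frac{1}{|F_n|}H_\mu(\cP^{F_n}),\qquad h_\mu(X,G)=\sup_{\cP}h_\mu(G,\cP).$$

For $\nu\in M(X)$ and a sub-$\sigma$-algebra $\cA$, the information function $I_\nu(\cP|\cA)$ equals $-\log\nu(A|\cA)$ on each atom $A\in\cP$. Its integral is $H_\nu(\cP|\cA)$. Besides the chain rule and the monotonicity of conditional entropy, we need the following standard facts (see \cite[Chapters 4 and 8]{Wa} for background).
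\begin{enumerate}
\item[(F1)] If $\cA_j$ increases to $\cA$, then $I_\nu(\cP|\cA_j)\to I_\nu(\cP|\cA)$ almost everywhere and $H_\nu(\cP|\cA_j)\to H_\nu(\cP|\cA)$. This follows from martingale convergence.
\item[(F2)] For partitions $\cP$ and $\cQ$, the entropy $H_\nu(\cP|\cQ)$ is a concave continuous function of the vector $(\nu(A))_{A\in\cP\vee\cQ}$. Hence it is concave in $\nu$, and is continuous at every measure for which $\partial\cP\cup\partial\cQ$ is null.
\item[(F3)] For $\mu\in M(X,G)$ there are partitions $\cP$ of arbitrarily small diameter with $\mu(\partial\cP)=0$, generated by finitely many small balls with null boundaries. They suffice to compute $h_\mu(X,G)$, because $h_\mu(G,\cQ)\le h_\mu(G,\cP)+H_\mu(\cQ|\cP)$ for every $\cQ$, and $H_\mu(\cQ|\cP)\to0$ as $\diam\cP\to0$.
\end{enumerate}

\begin{theorem}[Pointwise ergodic theorem, Lindenstrauss \cite{L}]\label{th-pet}
Let $\{F_n\}$ be a tempered F{\o}lner sequence, $\mu\in M(X,G)$ and $f\in L^1(\mu)$. Then $S_{F_n}f/|F_n|$ converges $\mu$-almost everywhere to an invariant function $\bar f$ with $\int\bar f\,d\mu=\int f\,d\mu$.
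\end{theorem}

\section{An integral inequality for Bowen balls}

The aim of this section is the following estimate.

\begin{theorem}\label{th-key}
Let $\mu\in M(X,G)$ and $s<h_\mu(X,G)$. There exist $\varepsilon>0$ and a non-negative $f\in L^1(\mu)$ with $\int f\,d\mu>s$ such that
\begin{equation}\label{eq-key}
\int_{B_F(z,\varepsilon)}\exp(S_Ff)\,d\mu\le1\quad\text{for all finite }F\subset G\text{ and all }z\in X.
\end{equation}
\end{theorem}

Following Kieffer \cite{K}, we order $G$ by independent uniform labels. Let $\lambda$ be the product of Lebesgue measures on $[0,1]^G$, restricted to the full measure set $\Omega$ of points with pairwise distinct coordinates. It is invariant under the action $(g\omega)_a=\omega_{ag}$. Define the {\it past} $\Pi(\omega)=\{a\in G:\omega_a<\omega_e\}$. Then
\begin{equation}\label{eq-past}
\Pi(g\omega)g=\{a\in G:\omega_a<\omega_g\}.
\end{equation}

Fix a partition $\cP$ and finite sets $K_j$ increasing to $G$. For $L\subset G$ and $\nu\in M(X)$, put
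$$\Phi_L(\nu)=\int_\Omega H_\nu\big(\cP\,|\,\cP^{L\cap\Pi(\omega)}\big)\,d\lambda(\omega)\in[0,\log\#\cP].$$
The integrand is a simple function when $L$ is finite, and by (F1) it is a limit of simple functions in general. Enlarging $L$ can only decrease $\Phi_L$. For finite $L$, the function $\Phi_L$ is a finite convex combination of functions of the type in (F2), so it is concave. We write $g\nu=\nu\circ g^{-1}$.

\begin{lemma}\label{lem-kieffer}
Let $\{F_n\}$ be a F{\o}lner sequence.
\begin{enumerate}
\item For every $\sigma\in M(X)$, every finite $K\subset G$ and every $n$,
$$\frac1{|F_n|}H_\sigma(\cP^{F_n})\le\Phi_K\Big(\frac1{|F_n|}\sum_{g\in F_n}g\sigma\Big)+b_n(K)\log\#\cP.$$
\item For every $\mu\in M(X,G)$, we have $h_\mu(G,\cP)=\Phi_G(\mu)=\lim_j\Phi_{K_j}(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\omega$, apply the chain rule to the partitions $g^{-1}\cP$, $g\in F_n$, in increasing order of the labels $\omega_g$. By \eqref{eq-past}, the predecessors of $g$ in $F_n$ form the set $(F_ng^{-1}\cap\Pi(g\omega))g$, so
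$$H_\sigma(\cP^{F_n})=\sum_{g\in F_n}H_{g\sigma}\big(\cP\,|\,\cP^{F_ng^{-1}\cap\Pi(g\omega)}\big).$$
Integrating against the invariant measure $\lambda$ gives
\begin{equation}\label{eq-chain}
H_\sigma(\cP^{F_n})=\sum_{g\in F_n}\Phi_{F_ng^{-1}}(g\sigma).
\end{equation}
A term with $Kg\subset F_n$ is at most $\Phi_K(g\sigma)$, and any other term is at most $\log\#\cP$. Since $\Phi_K$ is non-negative and concave, (1) follows.

Now take $\sigma=\mu$. Each term in \eqref{eq-chain} is at least $\Phi_G(\mu)$. Together with (1) and \eqref{eq-folner}, this gives $\Phi_G(\mu)\le h_\mu(G,\cP)\le\Phi_{K_j}(\mu)$. Finally, $\Phi_{K_j}(\mu)\to\Phi_G(\mu)$ by (F1) and bounded convergence.
\end{proof}

The next lemma is the analogue of \eqref{eq-key} for atoms.

\begin{lemma}\label{lem-atom}
Let $\mu\in M(X,G)$. There is a Borel function $J:X\to[0,\infty]$ with $\int J\,d\mu=h_\mu(G,\cP)$ such that
$$\int_C\exp(S_EJ)\,d\mu\le1\quad\text{for all finite }E\subset G\text{ and all }C\in\cP^E.$$
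\end{lemma}

\begin{proof}
Choose a non-negative Borel version of $I_\mu(\cP|\cP^K)$ for each finite $K$, and define Borel functions
$$I(x,\omega)=\liminf_{j\to\infty}I_\mu\big(\cP\,|\,\cP^{K_j\cap\Pi(\omega)}\big)(x),\qquad J(x)=\int_\Omega I(x,\omega)\,d\lambda(\omega).$$
By (F1), $I(\cdot,\omega)$ is a version of $I_\mu(\cP|\cP^{\Pi(\omega)})$ for every $\omega$. Thus $\int J\,d\mu=\Phi_G(\mu)=h_\mu(G,\cP)$. The invariance of $\lambda$ and Jensen's inequality give
$$\exp(S_EJ(x))\le\int_\Omega\exp\Big(\sum_{g\in E}I(gx,g\omega)\Big)\,d\lambda(\omega).$$
By Tonelli's theorem, it is therefore enough to prove for each fixed $\omega$ that
\begin{equation}\label{eq-fixed}
\int_C\exp\Big(\sum_{g\in E}I(gx,g\omega)\Big)\,d\mu(x)\le1.
\end{equation}

This is clear if $E$ is empty. Otherwise list $E=\{g_1,\dots,g_k\}$ so that $\omega_{g_1}<\dots<\omega_{g_k}$, and write $C=C_1\cap\dots\cap C_k$ with $C_i\in g_i^{-1}\cP$. Let
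$$\cA_i=\cP^{\{a:\ \omega_a<\omega_{g_i}\}},\qquad u_i=\frac{\chi_{C_i}}{\mu(C_i|\cA_i)},$$
with $u_i=0$ where the denominator vanishes. The invariance of $\mu$ and \eqref{eq-past} show that $I(g_ix,g_i\omega)=I_\mu(g_i^{-1}\cP|\cA_i)(x)$ for almost every $x$. Hence the left side of \eqref{eq-fixed} equals $\int u_1\cdots u_k\,d\mu$. For each $i$, the non-negative functions $u_1,\dots,u_{i-1}$ are $\cA_i$-measurable, and $\mathbb E_\mu(u_i|\cA_i)\le1$. Conditioning on $\cA_k,\cA_{k-1},\dots,\cA_1$ in turn, we obtain
\[
\int u_1\cdots u_k\,d\mu\le\int u_1\cdots u_{k-1}\,d\mu\le\dots\le1.\qedhere
\]
\end{proof}

To pass from atoms to Bowen balls, we set $J$ equal to zero near $\partial\cP$.

\begin{proof}[Proof of Theorem \ref{th-key}]
By (F3), choose $\cP$ with $\mu(\partial\cP)=0$ and $h_\mu(G,\cP)>s$, and take $J$ from Lemma \ref{lem-atom}. Let $B(x,r)$ denote an open $d$-ball. As $\varepsilon$ decreases to $0$, the closed sets
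$$D_\varepsilon=\{x\in X:B(x,2\varepsilon)\subset\cP(x)\}$$
increase to $X\setminus\partial\cP$. By monotone convergence we can fix $\varepsilon$ so that $f=J\chi_{D_\varepsilon}$ has integral greater than $s$.

Let $B=B_F(z,\varepsilon)$ and $E=\{g\in F:gB\cap D_\varepsilon\ne\emptyset\}$. For $g\in F\setminus E$, the function $f\circ g$ vanishes on $B$, so $S_Ff\le S_EJ$ on $B$. For $g\in E$, pick $y\in gB\cap D_\varepsilon$. Then
$$gB\subset B(gz,\varepsilon)\subset B(y,2\varepsilon)\subset\cP(y).$$
Thus $B$ lies in a single atom $C$ of $\cP^E$, and Lemma \ref{lem-atom} gives
\[
\int_B\exp(S_Ff)\,d\mu\le\int_C\exp(S_EJ)\,d\mu\le1.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th-B}}

What remains is the usual mass distribution argument.

\begin{proof}[Proof of Theorem \ref{th-B}]
We may assume that $h_\mu(X,G)>0$. Let $0\le s<h_\mu(X,G)$, and take $\varepsilon$ and $f$ from Theorem \ref{th-key}. The limit $\bar f$ in Theorem \ref{th-pet} has integral greater than $s$, so it exceeds $s$ on a set of positive measure. Hence for some $N$ the set
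$$W=\{x\in X:S_{F_n}f(x)\ge s|F_n|\text{ for all }n\ge N\}$$
has positive measure. By \eqref{eq-key},
$$\mu\big(W\cap B_{F_n}(z,\varepsilon)\big)\le\exp(-s|F_n|)\quad\text{for all }n\ge N\text{ and }z\in X.$$
If balls $B_{F_{n_i}}(z_i,\varepsilon)$ with $n_i\ge N$ cover $Y$, then they cover almost all of $W$, and
$$\sum_i\exp(-s|F_{n_i}|)\ge\sum_i\mu\big(W\cap B_{F_{n_i}}(z_i,\varepsilon)\big)\ge\mu(W).$$
Therefore $\cM(Y,s)\ge\mu(W)>0$, and $h^B_{top}(Y,\{F_n\})\ge s$. Now let $s$ increase to $h_\mu(X,G)$.
\end{proof}

When $\mu$ is ergodic, Theorem \ref{th-pet} applied to a countable dense subset of $C(X)$ shows that $\mu(G_\mu)=1$. This yields one half of Theorem \ref{th-C}.

\begin{corollary}\label{cor-lower}
If $\{F_n\}$ is a tempered F{\o}lner sequence and $\mu\in E(X,G)$, then $h^B_{top}(G_\mu,\{F_n\})\ge h_\mu(X,G)$.
\end{corollary}

\section{Proof of Theorem \ref{th-C}}

\begin{proof}[Proof of Theorem \ref{th-C}]
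By Corollary \ref{cor-lower}, only the upper bound is left, and we may assume that $h_\mu(X,G)$ is finite. Fix $s>t>h_\mu(X,G)$, $\varepsilon>0$ and $N\in\N$. It suffices to show that $\cM(G_\mu,N,\varepsilon,s)=0$.

Choose $\cP$ with $\diam\cP<\varepsilon$ and $\mu(\partial\cP)=0$. By Lemma \ref{lem-kieffer}(2), there is a finite $K\subset G$ with $\Phi_K(\mu)<t$. Since $\mu$ is invariant, $\partial(\cP^L)$ is $\mu$-null for every finite $L$, so $\Phi_K$ is continuous at $\mu$ by (F2). Take a convex neighborhood $U$ of $\mu$ in $M(X)$ on which $\Phi_K<t$. Then $G_\mu\subset\bigcup_mZ_m$, where
$$Z_m=\Big\{x\in X:\frac1{|F_n|}\sum_{g\in F_n}\delta_{gx}\in U\text{ for all }n\ge m\Big\}.$$

Suppose that $Z_m\neq\emptyset$, and let $n\ge\max\{m,N\}$. Form a set $T_n$ by picking one point of $Z_m$ from each atom of $\cP^{F_n}$ that meets $Z_m$, and let $\sigma$ be the uniform probability measure on $T_n$. By convexity,
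$$\frac1{|F_n|}\sum_{g\in F_n}g\sigma=\frac1{\#T_n}\sum_{x\in T_n}\frac1{|F_n|}\sum_{g\in F_n}\delta_{gx}\in U.$$
Lemma \ref{lem-kieffer}(1) therefore gives
$$\log\#T_n=H_\sigma(\cP^{F_n})\le\big(t+b_n(K)\log\#\cP\big)|F_n|.$$
As $\diam\cP<\varepsilon$, the balls $B_{F_n}(x,\varepsilon)$ with $x\in T_n$ cover $Z_m$. Hence
$$\cM(Z_m,N,\varepsilon,s)\le\exp\Big(\big(t-s+b_n(K)\log\#\cP\big)|F_n|\Big).$$
The right side tends to $0$ as $n\to\infty$, because $b_n(K)\to0$ and $|F_n|\to\infty$. So $\cM(Z_m,N,\varepsilon,s)=0$ for every $m$, and countable subadditivity gives $\cM(G_\mu,N,\varepsilon,s)=0$.
\end{proof}

\begin{remark}
The upper bound just proved holds for every $\mu\in M(X,G)$ and every F{\o}lner sequence. In the lower bound, temperedness enters only through Theorem \ref{th-pet}. Thus Theorems \ref{th-B} and \ref{th-C} hold along any F{\o}lner sequence for which the conclusion of Theorem \ref{th-pet} is true for the given measure $\mu$ and all $f\in L^1(\mu)$.
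\end{remark}

\end{document}
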